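\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{\LARGE\bf Efficient State Observers for Sparse Sensor Attacks:\\ A Weaker Condition and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
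This paper asks how much observability is needed to reconstruct the state of a linear system efficiently when $s$ sensors are attacked. We measure it by the margin, the fraction of output energy that survives the removal of any $2s$ sensors. Event-triggered projected gradient descent was analyzed under a condition that forces a margin above $80/81$, and the sharp threshold for $\ell_1$ decoding is $3-2\sqrt2\approx0.172$. We give a polynomial-time event-triggered algorithm for every fixed margin above an explicit constant $\mu_*<1/8$, numerically $0.104$. We then show that a threshold is unavoidable: under the randomized Exponential Time Hypothesis, no polynomial-time algorithm handles all systems whose margin exceeds a certain positive constant.
\end{abstract}

\section{Introduction}

A controller that reads compromised sensors needs a state estimate that false readings cannot spoil. When $s$ sensors are attacked, the measurements determine the state exactly when the system is $2s$-sparse observable \cite{ST,FTD}. We study when the state can also be computed in polynomial time.

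Earlier methods fall into two classes. Those in the first search over sets of sensors \cite{CWH,SMT}. They need only sparse observability, but their worst-case cost is exponential. Those in the second are efficient under an extra hypothesis. Shoukry and Tabuada's event-triggered projected gradient descent \cite{ST} assumes the restricted eigenvalue bound $\delta_{2s}>\frac49\lambda_{\max}\{Q^TQ\}$. The convex decoder of \cite{FTD} assumes a null space property, for which Davies and Gribonval \cite{DG} found the sharp eigenvalue condition in the static case. The decoder of Mao et al.\ \cite{MMST} assumes that each eigenvalue of $A$ is observable from $2s+1$ individual sensors, a condition incomparable with ours.

Ideally no extra hypothesis would be needed. Mao et al.\ proved that reconstruction is NP-hard without a uniqueness promise, and conjectured that it is intractable when their condition fails. Kudria and Luo \cite{KL} proved hardness within the unique decoding radius for lattices and for codes over finite fields, building on \cite{AK,BGLR}. Lin, Mirrokni and Woodruff \cite{LMW} bound the output sparsity of approximate sparse least squares under a small-set expansion hypothesis. None of these results covers exact recovery from well-conditioned real measurements.

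Our contributions are as follows.
\begin{itemize}
\item We give an algorithm and an observer for every margin above $\mu_*<1/8$ (Theorem~\ref{th:main}). In the terms of \cite{ST}, $\frac49$ can be replaced by $\frac1{30}$. To our knowledge this is the first polynomial-time guarantee below the $\ell_1$ threshold of \cite{DG}.
\item We show, under the randomized Exponential Time Hypothesis, that the ideal statement is false and that $\frac49$ cannot be replaced by an arbitrarily small constant (Theorem~\ref{th:hard}). This holds even for $\kappa s$-sparse observable systems, for any fixed $\kappa$.
\end{itemize}
The two constants do not match, and the exact threshold remains open.

Section~\ref{sec:problem} states the problem and Section~\ref{sec:margin} introduces the margin. Sections~\ref{sec:alg} and~\ref{sec:hard} contain the algorithm and the lower bound. Section~\ref{sec:end} concludes.

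\section{The Secure State Reconstruction Problem}\label{sec:problem}

\subsection{Notation}
Norms of vectors and tensors are Euclidean. For matrices, $\norm\cdot$ is the operator norm and $\norm\cdot_F$ the Frobenius norm. A vector $v\in\R^{p\tau}$ has blocks $v_1,\dots,v_p\in\R^\tau$, one per sensor, and a matrix $S$ on $\R^{p\tau}$ has diagonal blocks $S_{ii}$. We call $v$ $k$-sparse if at most $k$ blocks are nonzero, and we put
\[
T_k(v)=\min_{|\Lambda|\le k}\sum_{i\notin\Lambda}\norm{v_i}^2 .
\]
The letter $\gamma$ denotes a standard normal variable.

\subsection{Dynamics and Attack Model}
Consider the system
\[
x(t+1)=Ax(t)+Bu(t),\qquad y(t)=Cx(t)+a(t),
\]
with $n$ states and $p$ scalar sensors. The attack $a(t)$ is supported on an unknown set $\Gamma$ with $|\Gamma|\le s$, where $s\ge1$, and is otherwise arbitrary. Collect $\tau$ consecutive outputs, subtract the effect of the known inputs, and group the entries by sensor. This gives
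\[
Y=\O x+E ,
\]
where $x$ is the state at the start of the window, $\O$ is the observability matrix, and $E$ is supported on $\Gamma$. We assume that $\O$ has full column rank, and write $\O^+$ for its pseudoinverse.

\begin{problem}\label{pr}\textbf{(State Reconstruction)}
Given $\O$, $Y$, $s$ and an integer $b$, find $\hat x$ with $\norm{\O(x-\hat x)}\le2^{-b}\norm{\O x}$.
\end{problem}

For the algorithm we count real arithmetic operations and, as is customary, treat a semidefinite program of polynomial size as a polynomial-time step. The lower bound concerns Turing machines and rational data.

\section{The Margin and the Restricted Eigenvalue}\label{sec:margin}

\subsection{The Margin}
\begin{definition}\textbf{(Margin)}
The margin of order $k$ is $\mu_k=\min_{x\ne0}T_k(\O x)/\norm{\O x}^2$.
\end{definition}

Thus $\mu_k>0$ means that the system is $k$-sparse observable over the window. Following \cite{ST}, let $Q=[\O\ \ I]$, and let $\delta_k$ be the minimum of $\norm{Qz}^2$ over unit vectors $z=(x,E)$ with $E$ $k$-sparse.

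\begin{proposition}\label{p:compare}\textbf{(Comparison)}
For $k\ge1$, the ratio $\delta_k/\lambda_{\max}\{Q^TQ\}$ is at most $\frac12(1-\sqrt{1-\mu_k})$. It is at least $\mu_k/16$ if $\frac14I\preceq\O^T\O\preceq I$.
\end{proposition}
\begin{proof}
Put $c=\sqrt{1-\mu_k}$. Then $|\langle\O x,E\rangle|\le c\norm{\O x}\norm E$ for $k$-sparse $E$, and some pair with $\norm{\O x}=\norm E=1$ has $\langle\O x,E\rangle=-c$. For this pair $\norm{Qz}^2=2-2c$ and $\norm z^2\ge1+\norm\O^{-2}$. Since $\lambda_{\max}\{Q^TQ\}=1+\norm\O^2$, the first bound follows. The second follows from $\norm{Qz}^2\ge(1-c)(\norm{\O x}^2+\norm E^2)$ and $1-c\ge\mu_k/2$.
\end{proof}

Hence the hypothesis of \cite{ST} forces $\mu_{2s}>80/81$, while $\delta_{2s}\ge\frac1{30}\lambda_{\max}\{Q^TQ\}$ gives $\mu_{2s}>1/8$.

For $\tau=1$, $\ell_1$ decoding is guaranteed when $\mu_{2s}>3-2\sqrt2$, and this constant is sharp \cite{DG}. Indeed, let $\O$ be one column with $s$ entries equal to $1$ and $s/b$ entries equal to $b<1$. The $\ell_1$ decoder cannot resolve an attack on the first $s$ sensors. The margin is $b(1-b)/(1+b)$, whose maximum is $3-2\sqrt2$.

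\subsection{The Threshold}
Define
\begin{equation}\label{e:Phi}
\Phi(\sigma)=\sup_{b,\theta\ge0}\frac{\E\min\{(\sqrt b+\sigma\gamma)^2,\theta\}-b\theta}{(1+b)(1+\sigma^2)},\qquad
\mu_*=\inf_{0<\sigma\le1}\Phi(\sigma).
\end{equation}
Note that $\Phi(0)=3-2\sqrt2$, so the gain over $\ell_1$ decoding comes from the Gaussian term. Numerically $\mu_*\approx0.104$, near $\sigma=0.3$. Our proofs use only the following bound.

\begin{proposition}\label{p:eighth}
We have $\mu_*<1/8$.
\end{proposition}
\begin{proof}
Take $\sigma=\sqrt{2\pi}/8$, so that $0.098<\sigma^2<0.0982$. The numerator in \eqref{e:Phi} is at most $0$ for $b\ge1$ and at most $\sigma^2$ for $b=0$. For $0<b<1$, put $\xi=\sqrt b$ and $w=\xi+\sigma\gamma$, and choose $z$ with $\P(\gamma>z)=b$. Bound the minimum by $\theta$ on $\{\gamma>z\}$ and by $w^2$ elsewhere. By Cauchy--Schwarz, the numerator is at most
\[
\E w^2-\E[w^2;\gamma>z]\le b+\sigma^2-\frac1b\Big(b\xi+\tfrac18e^{-z^2/2}\Big)^2 .
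\]
A square contains its inscribed disc, so $(1-2b)^2=\P(|\gamma|\le|z|)^2\ge1-e^{-z^2/2}$. Thus $e^{-z^2/2}\ge4b(1-b)$, and the subtracted term is at least
\[
b\big(1-\tfrac12(1-\xi)^2\big)^2\ge b-\xi^2(1-\xi)^2 .
\]
Finally $\xi(1-\xi)\le0.153+0.22\xi$, whose square is at most $0.153^2/0.64+0.22^2b/0.36$. The numerator is therefore at most $0.135(1+b)$, and $0.135/1.098<1/8$.
\end{proof}

\section{Event-Triggered Gaussian Descent}\label{sec:alg}

\subsection{The Algorithm}
Fix $\mu\in(\mu_*,1]$ and assume $\mu_{2s}\ge\mu$. Choose $\sigma\in(0,1]$ with $\Delta:=\mu-\Phi(\sigma)>0$. For an estimate $\hat x$, write $h=\O(x-\hat x)$ for the error and $r=Y-\O\hat x=h+E$ for the residual. The Lyapunov function $V(\hat x)=T_s(r)$ is that of \cite{ST}, doubled and minimized over the attack estimate. Since $r$ and $h$ agree outside $\Gamma$,
\begin{equation}\label{e:V}
\mu\norm h^2\le V(\hat x)\le\norm h^2 .
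\end{equation}

Let $\mathcal C(r)$ be the convex set of triples $(q,m,S)$ such that $q\in[0,1]^p$, $\sum_iq_i\le s$, $m$ and the columns of the symmetric matrix $S$ lie in the range of $\O$, $S\succeq mm^T$, $\tr S\le1$, and
\begin{equation}\label{e:lmi}
\begin{bmatrix}q_i&(r_i-m_i)^T\\ r_i-m_i&\ S_{ii}-m_ir_i^T-r_im_i^T+r_ir_i^T\end{bmatrix}\succeq0\qquad(i=1,\dots,p).
\end{equation}
If $\norm h\le1$, then $(1_\Gamma,h,hh^T)\in\mathcal C(r)$.

Relaxations with indicator variables and a norm objective are borrowed from list-decodable regression \cite{KKK,RY}. The new step handles the case in which $S$ is too diffuse to reveal $h$. We then apply the margin to $h$ plus a Gaussian vector, and this yields information about $\Gamma$.

Let $\varepsilon\in(0,\Delta/10]$ be the constant from Proposition~\ref{p:cut} below. Put $J_0=\lfloor\varepsilon^{-2}\rfloor+1$ and $\Theta=\{i\Delta/(16s):i\in\mathbb Z,\ 1\le i\le64/\Delta\}$. Choose $\ell$ with $(1-\varepsilon^2/25)^\ell\le\mu/2$.

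\begin{algorithm}[ht]
\caption{One descent step from $\hat x$}\label{alg}
\begin{algorithmic}[1]
\STATE if $V(\hat x)=0$, \textbf{return} $\hat x$;
\STATE draw $t$ uniformly from $\{(1+\frac\Delta{16})^iV(\hat x):0\le i\le\lceil\log_{1+\Delta/16}(1/\mu)\rceil\}$;
\STATE $r:=(Y-\O\hat x)/\sqrt t$, $q^\circ:=0$; if $\mathcal C(r)$ is empty, \textbf{return} $\hat x$;
\STATE draw $J$ uniformly from $\{1,\dots,J_0\}$;
\FOR{$J$ iterations}
\STATE let $(q,m,S)$ minimize $\norm{q-q^\circ}^2/s+\norm S_F^2$ over $\mathcal C(r)$, and set $q^\circ:=q$;
\IF{$\norm S_F<\varepsilon$}
\STATE draw $g\sim N(0,S-mm^T)$, and draw $\theta$ uniformly from $\Theta$;
\STATE $c_i:=\min\{\norm{r_i-m_i+\sigma g_i}^2,\theta\}$ for all $i$, and $q^\circ:=q-\frac{\Delta s}{40}c$;
\ENDIF
\ENDFOR
\STATE draw $u\sim N(0,S)$ and \textbf{return} $\hat x+\frac{\varepsilon\sqrt t}{15}\O^+u$.
\end{algorithmic}
\end{algorithm}

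The Event-Triggered Gaussian Descent (ETGD) algorithm repeats the following trial. From the current estimate $\hat x^{(k)}$, it applies Algorithm~\ref{alg} $\ell$ times in succession. If the result has at most half the value of $V$, an \emph{event} is triggered and the result becomes $\hat x^{(k+1)}$. Otherwise the result is discarded.

\subsection{Convergence of the ETGD Algorithm}
\begin{theorem}\label{th:main}\textbf{(Convergence of the ETGD algorithm)}
Fix $\mu\in(\mu_*,1]$. For every system with $\mu_{2s}\ge\mu$ and every attack on at most $s$ sensors,
\[
\norm{\O(x-\hat x^{(k)})}^2\le\mu^{-1}2^{-k}\norm{\O(x-\hat x^{(0)})}^2 .
\]
The expected number of semidefinite programs solved between two events is bounded by a constant that depends only on $\mu$. In particular, Problem~\ref{pr} is solved in expected polynomial time whenever $\mu_{2s}\ge1/8$, and hence whenever $\delta_{2s}\ge\frac1{30}\lambda_{\max}\{Q^TQ\}$.
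\end{theorem}

\begin{remark}
The error bound holds with certainty, and only the running time is random. The constant in the running time is very large, so the theorem concerns polynomial time rather than practical speed.
\end{remark}

We first bound the contribution of one sensor. We then study the update of $q^\circ$, and finally a whole descent step.

\subsubsection{Effect of Gaussian Noise on One Sensor}
\begin{proposition}\label{p:one}
Let $q\in[0,1]$, $\theta\ge0$, $\rho\in\R^\tau$ and $g\sim N(0,\Sigma)$, where $q\Sigma\succeq(1-q)\rho\rho^T$. Then
\[
(1-q)\,\E\min\{\norm{\rho+\sigma g}^2,\theta\}-q\theta\le\Phi(\sigma)(1+\sigma^2)\tr\Sigma .
\]
\end{proposition}
\begin{proof}
Taking $b=0$ and $\theta\to\infty$ in \eqref{e:Phi} gives $\sigma^2\le\Phi(\sigma)(1+\sigma^2)$. This settles the case $\rho=0$, and the case $q=1$ is trivial. Otherwise $q>0$, and we put $b=q/(1-q)$ and $w=\norm\rho^2/b$. Write $g=\gamma\rho/\sqrt b+g'$, where $g'$ is independent of $\gamma$ and has covariance $\Sigma'=\Sigma-\rho\rho^T/b\succeq0$. By Jensen's inequality in $g'$, the left side is at most
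\[
\frac{\E\min\{w(\sqrt b+\sigma\gamma)^2,\theta\}-b\theta}{1+b}+\sigma^2\tr\Sigma'\le\Phi(\sigma)(1+\sigma^2)(w+\tr\Sigma').
\]
Since $w+\tr\Sigma'=\tr\Sigma$, the result follows.
\end{proof}

\subsubsection{Effect of the Update of $q^\circ$}
Put $D(q)=\norm{q-1_\Gamma}^2/s$.

\begin{proposition}\label{p:cut}
The following holds for some $\varepsilon\in(0,\Delta/10]$ that depends only on $\Delta$. Let $1-\Delta/16\le\norm h^2\le1$, and let $(q,m,S)\in\mathcal C(r)$ satisfy $\norm S_F<\varepsilon$. Draw $g,\theta$ and define $c$ as in Algorithm~\ref{alg}. Then, with probability at least $1/(2|\Theta|)$,
\[
D\big(q-\tfrac{\Delta s}{40}c\big)\le D(q)-\Delta^2/50 .
\]
\end{proposition}
\begin{proof}
Put $\Sigma=S-mm^T$, $a=\tr\Sigma\le1$, $\rho=r-m$ and $v=h-m+\sigma g$. Then $v$ lies in the range of $\O$, and $v_i=\rho_i+\sigma g_i$ for $i\notin\Gamma$. Moreover $\norm m^2\le\varepsilon$ and $\norm\Sigma_F\le\varepsilon$.

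For $\theta\in\Theta$ let $\Psi_\theta=\sum_i(1-q_i)c_i$. The lower right block in \eqref{e:lmi} is $\Sigma_{ii}+\rho_i\rho_i^T$, so $q_i\Sigma_{ii}\succeq(1-q_i)\rho_i\rho_i^T$. Proposition~\ref{p:one} gives
\[
\E\Psi_\theta\le s\theta+\Phi(\sigma)(1+\sigma^2)a\le6 .
\]
As a function of $g$, $\Psi_\theta$ satisfies $\norm{\nabla\Psi_\theta}^2\le4\Psi_\theta$. The Gaussian Poincar\'e inequality therefore bounds its variance by $4\norm\Sigma\,\E\Psi_\theta\le24\varepsilon$. The variances of $\langle h-m,g\rangle$ and $\norm g^2$ are at most $4\varepsilon$ and $2\varepsilon^2$. By Chebyshev's inequality, for small enough $\varepsilon$ the following hold together with probability at least $1/2$:
\begin{gather}
1+\sigma^2a-\Delta/8\le\norm v^2\le3,\notag\\
\Psi_\theta-s\theta\le\Phi(\sigma)(1+\sigma^2)a+\Delta/16\quad\text{for all }\theta\in\Theta.\label{e:up}
\end{gather}

Let $\theta_0$ be the $s$th largest of the numbers $\norm{v_i}^2$, $i\notin\Gamma$. Then $s\theta_0\le3$ and
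\[
\sum_{i\notin\Gamma}\min\{\norm{v_i}^2,\theta_0\}-s\theta_0\ge T_{2s}(v)\ge\mu\norm v^2 .
\]
With probability $1/|\Theta|$, the drawn $\theta$ is the least element of $\Theta$ not below $\theta_0$. In that case
\[
\sum_{i\notin\Gamma}c_i-s\theta\ge\mu(1+\sigma^2a)-3\Delta/16 .
\]
Subtracting \eqref{e:up} and using $(1+\sigma^2)a\le1+\sigma^2a$ gives $\langle q-1_\Gamma,c\rangle\ge3\Delta/4$. Also $s\norm c^2\le s\theta(\norm v^2+s\theta)\le28$. Hence $D$ decreases by at least $(\frac3{80}-\frac{28}{1600})\Delta^2=\Delta^2/50$.
\end{proof}

\subsubsection{Effect of a Descent Step}
\begin{proposition}\label{p:step}
With probability at least some $\pi_\mu>0$ that depends only on $\mu$, Algorithm~\ref{alg} multiplies $\norm h^2$ by at most $1-\varepsilon^2/25$.
\end{proposition}
\begin{proof}
Assume $h\ne0$. By \eqref{e:V}, with constant probability $\norm h^2\le t\le(1+\Delta/16)\norm h^2$. Rescale $h$ together with $r$, so that $1-\Delta/16\le\norm h^2\le1$. Testing the optimality of $(q,m,S)$ against the feasible point $(1_\Gamma,h,hh^T)$ gives
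\[
\langle q-q^\circ,1_\Gamma-q\rangle/s+\langle S,hh^T-S\rangle\ge0 ,
\]
and therefore $D(q)\le D(q^\circ)+2h^TSh-2\norm S_F^2$.

Consider an iteration with $h^TSh\le\varepsilon^2/2$. If $\norm S_F\ge\varepsilon$, it lowers $D(q^\circ)$ by at least $\varepsilon^2$. If $\norm S_F<\varepsilon$, it does so with probability at least $1/(2|\Theta|)$, by Proposition~\ref{p:cut} and $\Delta^2/50\ge2\varepsilon^2$. Initially $D(q^\circ)\le1$, and $D\ge0$ always. So with probability at least $(2|\Theta|)^{-J_0}$, one of the first $J_0$ iterations has $h^TSh>\varepsilon^2/2$. The independent index $J$ selects it with probability $1/J_0$.

In that case $\P(\langle h,u\rangle\ge\varepsilon/\sqrt2)\ge0.15$, while $\P(\norm u^2>10)\le0.1$. With probability at least $0.05$ we thus have $\norm{h-\frac\varepsilon{15}u}^2\le\norm h^2-\varepsilon^2/25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
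Each event halves $V$, so \eqref{e:V} gives the error bound. With probability at least $\pi_\mu^\ell$, a trial multiplies $\norm h^2$ by at most $\mu/2$, and by \eqref{e:V} it then triggers an event. A trial solves at most $\ell J_0$ programs. For the last assertion take $\hat x^{(0)}=0$ and apply Propositions~\ref{p:compare} and~\ref{p:eighth}.
\end{proof}

\subsection{A Recursive Observer}
\begin{corollary}\textbf{(Observer)}
Under the hypotheses of Theorem~\ref{th:main}, put $\alpha=\max\{1,\norm{\O A\O^+}\}$. At each time, propagate the estimate through the dynamics, and run ETGD on the new window for $\lceil\log_2(4\alpha^2/\mu)\rceil$ events. Then $\norm{\O(x-\hat x)}$ is at least halved at every time step.
\end{corollary}
\begin{proof}
Propagation replaces $h$ by $\O A\O^+h$. Now apply Theorem~\ref{th:main}.
\end{proof}

\section{A Lower Bound for All Efficient Algorithms}\label{sec:hard}

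The randomized Exponential Time Hypothesis (ETH) says that, for some $\delta>0$, no bounded-error algorithm decides 3-SAT on $N$ variables in time $2^{\delta N}$.

\begin{theorem}\label{th:hard}\textbf{(Necessity of a threshold)}
For every integer $\kappa\ge2$ there is a constant $c_\kappa>0$ with the following property. Under the randomized ETH, no randomized polynomial-time algorithm solves Problem~\ref{pr} with probability $2/3$ on all rational systems with $A=I$, $\tau=1$,
\[
\mu_{\kappa s}\ge c_\kappa\quad\text{and}\quad\delta_{\kappa s}\ge c_\kappa\lambda_{\max}\{Q^TQ\}.
\]
The same holds for time $\exp(o((\log\ell)^{4/3}))$, where $\ell$ is $b$ plus the length of the data.
\end{theorem}

\begin{remark}
Let $M$ be the orthogonal projection onto the complement of the range of $\O$. Then $\mu_k\norm E^2\le\norm{ME}^2\le\norm E^2$ for $k$-sparse $E$, and $MY=ME$. So the theorem also shows that noiseless compressed sensing is hard when the restricted isometry constant of order $2s$ is at most a certain fixed number below $1$.
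\end{remark}

We encode a satisfying assignment by a subspace $L^*$ of a finite vector space. The state consists of tensor powers of its indicator, and the sensors evaluate Gauss sums. The Gauss sums of $L^*$ are nearly always $\pm1$, which makes the attack sparse. The main work is to show that every nonzero state excites many more sensors than the attack does.

Several ideas have precedents. Amplification by slicing tensors comes from \cite{AK,BGLR,KL}, the encoding resembles the parallel Hadamard code of \cite{GLRSW}, and testing subspace indicators by symmetries is akin to stabilizer testing \cite{GNW}. The use of second-order conditions at the maximizer of a tensor appears in \cite{JWX}.

Notation in this section is independent of Section~\ref{sec:alg}. No constant depends on the formula.

\subsection{Encoding a Formula}
Let $\F=\F_{1024}$. By the sparsification lemma \cite{IPZ}, we may assume that the formula has $O(N)$ clauses. Following Valiant and Vazirani \cite{VV}, add random parity equations, so that a satisfiable formula has exactly one solution with probability $\Omega(1/N)$.

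For each variable $x$ impose $x(1+x)=0$ over $\F$. For a clause whose literals have negations $t_1,t_2,t_3$, add a variable $t$ and impose
\[
t_1(t+t_2)=(1+t_1)t=t\,t_3=0 .
\]
The first two equations force $t=t_1t_2$. Now take the two factors of each product as the unknowns. We obtain $m=O(N)$ pairs, each with product zero, which together lie in a known affine subspace.

Put $k=\lceil m^{1/4}\rceil$, $d=\lceil m/k\rceil$ and $G=\F^d\times\F^d$. Define $\pi:G\to G$ by $\pi(a,b)=(a\circ b,0)$, with the entrywise product. After padding with zeros and Gaussian elimination, the problem is to find $\xi_1,\dots,\xi_k\in G$ with
\begin{equation}\label{e:sys}
\pi(\xi_i)=0,\qquad\sum_jM_{ij}\xi_j=t_i\qquad(i=1,\dots,k),
\end{equation}
for known $\F$-linear maps $M_{ij}$ and vectors $t_i\in G$. Its solutions correspond bijectively to those of the formula.

Let $I$ consist of the pairs $i<j$ and all triples from $\{1,\dots,k\}$, and let
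\[
Z=(\F^k\times G)\times(\F^I\times G),\qquad\text{so that}\quad\log|Z|=O(N^{3/4}).
\]
A point $(u,w,u',w')$ has \emph{argument} $(u,u')\in U=\F^k\times\F^I$ and \emph{value} $(w,w')$. Fix a generator $\alpha$ of $\F^*$, and consider these bijections of $Z$:
\begin{enumerate}
\item multiply $(u,w)$ by $\alpha$, or multiply $(u',w')$ by $\alpha$;
\item add $(\sum_{i<j}u_iu_je_{ij},\ \pi(w))$ to $(u',w')$;
\item for fixed $i,j$, add $(\sum_lu_le_{ijl},\ M_{ij}w)$ to $(u',w')$;
\item for fixed $i$, add $(\sum_je_{ijj},\ t_i)$ to $(u',w')$.
\end{enumerate}
Each has degree at most two over $\F_2$. Call an additive subgroup of $Z$ \emph{admissible} if all these maps preserve it. Call it a \emph{graph} if each argument occurs in it exactly once.

\begin{proposition}\label{p:enc}
Admissible subgroups are $\F$-subspaces. Admissible graphs correspond bijectively to solutions of \eqref{e:sys}.
\end{proposition}
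\begin{proof}
By 1), an admissible subgroup is a product of $\F$-subspaces of the two factors of $Z$. If it is a graph, these are the graphs of linear maps $u\mapsto\sum_lu_l\xi_l$ and $f:\F^I\to G$. Invariance under 3) says $f(e_{ijl})=M_{ij}\xi_l$. Invariance under 4) then says $\sum_jM_{ij}\xi_j=t_i$. Since $\pi$ is quadratic, invariance under 2) says $\pi(\xi_i)=0$ and $f(e_{ij})=\pi(\xi_i+\xi_j)$. So $f$ is determined by $\xi$, and the remaining conditions are \eqref{e:sys}.
\end{proof}

From now on assume that there is exactly one admissible graph $L^*$. For a subgroup $L$ put $\psi_L=|L|^{-1/2}1_L\in\R^Z$, and write $\psi=\psi_{L^*}$. Distinct subgroups satisfy $\langle\psi_L,\psi_{L'}\rangle\le1/\sqrt2$.

\subsection{The State Space}
Let $H_0\subseteq\R^Z$ consist of the functions invariant under 1)--4). Let $\mathcal S$ act on tensors by $(\mathcal SX)(z,z',\dots)=X(z,z+z',\dots)$. Put $\W_0=\R$, $\W_1=H_0$, and
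\[
\W_j=\{X\in H_0^{\otimes j}:X\text{ is symmetric and }\mathcal SX=X\}\qquad(j\ge2).
\]
Then $\psi^{\otimes j}\in\W_j$. We regard tensors as multilinear forms, with no complex conjugation. The contraction $X[\phi]$ in the last slot maps $\W_j$ to $\W_{j-1}$.

\begin{proposition}\label{p:rigid}
Let $w$ be a unit vector in the complexification of $H_0$, and suppose $e:=\norm{w\otimes w-\mathcal S(w\otimes w)}\le10^{-3}$. Then $\dist(w,\C\psi_L)\le11e$ for some admissible $L$.
\end{proposition}
\begin{proof}
The function $d(z)=\norm{w-w(\cdot+z)}$ is subadditive, and $e^2=\sum_z|w(z)|^2d(z)^2$. Put $L=\{d\le1/10\}$ and $L_0=\{d\le1/20\}$. Outside these sets $w$ has norm at most $10e$ and $0.02$, respectively.

If $z\in L+L$, then $d(z)\le0.2$, so $w$ has norm at most $0.22$ outside $L_0+z$. Hence $L_0$ meets $L_0+z$, and $z\in L_0+L_0\subseteq L$. Thus $L$ is a subgroup.

Write $w1_L=a\psi_L+u$ with $u\perp\psi_L$. The average of the translates of $w$ by $L$ is constant on $L$ and within $0.1$ of $w$. So $\norm u\le0.1$ and $|a|\ge0.99$. The operator $\mathcal S$ preserves $L\times L$, fixes $\psi_L\otimes\psi_L$ and $u\otimes\psi_L$, and maps $\psi_L\otimes u$ to a vector orthogonal to $\psi_L\otimes u$. Therefore
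\[
e\ge\sqrt2|a|\norm u-2\norm u^2\ge\norm u ,
\]
which gives the distance bound.

Since $w$ is invariant, each of the maps 1)--4) moves $\psi_L$ by less than $0.03$. Suppose one of them sent a point of $L$ outside $L$. A nonzero polynomial of degree at most two over $\F_2$ is nonzero on at least a quarter of its domain. So the map would send a quarter of $L$ outside $L$, and would move $\psi_L$ by at least $1/2$. Hence $L$ is admissible.
\end{proof}

\subsection{The Sensors}
Draw a random integer vector $\phi\in\R^Z$ from the following mixture.
\begin{itemize}
\item \emph{Quadratic type}, with probability $3/4$. Here $\phi(z)=(-1)^{\operatorname{Tr}g(z)}$, where $g$ is a uniform polynomial of degree at most two on $Z$ viewed over $\F_{32}$, and $\operatorname{Tr}$ is the trace from $\F_{32}$ to $\F_2$.
\item \emph{Fiber type}, with probability $1/4$. Choose a uniform argument, a uniform additive character of the values, and a uniform sign. On points with that argument, $\phi$ is $\sqrt{|U|}$ times the signed character. Elsewhere it is zero.
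\end{itemize}
Both types are symmetric under $\phi\mapsto-\phi$, and satisfy $\E\phi\phi^T=I$ and $\norm\phi^2=|Z|$.

\begin{proposition}\label{p:sens}
\begin{enumerate}
\item For the quadratic type and any real symmetric $K$, $\operatorname{Var}(\phi^TK\phi)\le32\norm K_F^2$.
\item For an $\F$-subspace $L$, the variable $f_L=\langle\phi,\psi_L\rangle$ is an integer. If $L$ is a graph, $\P(|f_L|=1)\ge\frac{30}{31}$. Otherwise no value has probability above $\frac38+\frac1{31}$.
\end{enumerate}
\end{proposition}
\begin{proof}
1) The mean of $\phi(z_1)\cdots\phi(z_4)$ is $1$ if $\sum_ig(z_i)=0$ for every $g$, and is $0$ otherwise. For $z_1\ne z_2$, this condition says that the four points are $z,\ z+a,\ z+ta,\ z+ta+a$ with $t\in\F_{32}$. The variance is thus $\sum_t\sum_{z,\,a\ne0}K_{z,z+a}K_{z+ta,z+ta+a}$. Apply Cauchy--Schwarz for each $t$.

2) For the quadratic type, the polar form of $g$ on $L$ is a uniform alternating form in even dimension over $\F_{32}$. Expanding the square gives $f_L^2=\sum_a\phi(a)\phi(0)$, summed over its radical. Since $f_L$ is rational, it is an integer, and it is $\pm1$ when the radical is zero. The expected number of one-dimensional subspaces in the radical is less than $32/31$. A nonzero radical has even dimension and so contains at least $33$ of them. Hence $\P(|f_L|=1)\ge30/31$ for this type.

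For the fiber type, $f_L\ne0$ requires that the chosen argument occur in $L$ and that the character be trivial on the values that $L$ has over the argument $0$. In that case $|f_L|$ is a power of $32$. For a graph, $|f_L|=1$ always. Otherwise one of the two requirements has probability at most $1/1024$. Mixing the two types and using symmetry gives the claim.
\end{proof}

\subsection{Effect of One Contraction}
For a tensor $X$ of order $j$, write $X^\perp$ for its component orthogonal to $\psi^{\otimes j}$. We use Banach's theorem \cite{Banach}: a complex symmetric multilinear form on a Hilbert space has the same norm as its restriction to the diagonal.

\begin{proposition}\label{p:slice}
There are $j_0$ and constants $b_j>0$ such that the following hold for all $X\in\W_j$, $j\ge1$, and all real tensors $X'$ of order $j-1$.
\begin{enumerate}
\item $\P\big(\norm{X'+X[\phi]}\ge\frac12\norm X\big)\ge\frac1{200}$.
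\item If $j>j_0$, then $\P\big(\norm{(X'+X[\phi])^\perp}\ge b_j\norm{X^\perp}\big)\ge\frac47$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $M$ be the linear map $\phi\mapsto X[\phi]$, with singular values $s_1\ge s_2\ge\cdots$.

For 1), apply the Paley--Zygmund inequality and Proposition~\ref{p:sens} to $M^TM$. For the quadratic type, $\norm{M\phi}\ge\frac12\norm X$ with probability at least $\frac9{16\cdot33}$. One of the vectors $X'\pm M\phi$ is at least as long as $M\phi$. By symmetry the required probability is at least $\frac34\cdot\frac12\cdot\frac9{16\cdot33}>\frac1{200}$.

For 2), we may assume $X=X^\perp$ and $\norm X=1$. Put $R=642$ and $\delta=R^{-j/2}/(2j)$.

\emph{Case 1: $\sum_{i>R}s_i^2\ge\delta^2$.} Let $\Pi$ be the projection onto the orthogonal complement of $X'$ and $\psi^{\otimes(j-1)}$. The singular values of $\Pi M$ satisfy $s_i'\ge s_{i+2}$. Obtain $K$ from $M^T\Pi M$ by truncating its eigenvalues at $(s'_{640})^2$. Then $\tr K\ge\delta^2$ and $\norm K_F^2\le(\tr K)^2/640$. By Chebyshev's inequality, the quadratic type has $\phi^TK\phi\ge\delta^2/2$ with probability at least $4/5$. Since $\norm{(X'+M\phi)^\perp}^2\ge\phi^TK\phi$ and $\frac34\cdot\frac45>\frac47$, this case is done.

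\emph{Case 2: $\sum_{i>R}s_i^2<\delta^2$.} Let $P$ project onto the top $R$ right singular vectors of $M$. Applying $P$ in any one slot moves $X$ by at most $\delta$, so $\norm{P^{\otimes j}X}\ge1/2$. Let $\lambda$ be the maximum of $|X(v,\dots,v)|$ over complex unit vectors. By Banach's theorem, $\lambda\ge R^{-j/2}/2=j\delta$. Choose a maximizer with $X(v,\dots,v)=\lambda$. For a unit vector $u$ Hermitian-orthogonal to $v$, the polynomial $p_u(t)=X(v+tu,\dots,v+tu)$ satisfies
\begin{equation}\label{e:max}
|p_u(t)|\le\lambda(1+|t|^2)^{j/2}\qquad(t\in\C).
\end{equation}
Comparing terms of order one and two in $t$ gives
\[
X(\cdot,v,\dots,v)=\lambda\bar v,\qquad X(\cdot,\cdot,v,\dots,v)=\lambda\,\bar v\otimes\bar v+B,\qquad\norm B\le\frac\lambda{j-1}.
\]
The matrix $B$ is within $\delta$, in Frobenius norm, of a matrix of rank at most $R+1$. Hence $\norm B_F\le\sqrt{R+1}\norm B+\delta=O(\lambda/j)$. The vector $\bar v$ lies in the complexification of $H_0$, and $X(\cdot,\cdot,v,\dots,v)$ is fixed by $\mathcal S$. For large $j$, Proposition~\ref{p:rigid} thus gives an admissible $L$ with $\dist(v,\C\psi_L)=O(1/j)$.

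Suppose $L=L^*$. Then $\psi$ is proportional to some $v+tu$ with $|t|=O(1/j)$, and $p_u(t)=0$ because $X\perp\psi^{\otimes j}$. By \eqref{e:max}, $|p_u|\le\lambda\sqrt e$ on the disc of radius $j^{-1/2}$. The Schwarz lemma gives $\lambda=p_u(0)\le\lambda\sqrt{ej}\,|t|$, which is false for large $j$. So $L\ne L^*$. In particular $L$ is not a graph, and $|v^T\psi|\le3/4$ for large $j$.

Let $\Xi=v^{\otimes(j-1)}-(v^T\psi)^{j-1}\psi^{\otimes(j-1)}$. It has norm at most $1$, and its bilinear pairing with $\psi^{\otimes(j-1)}$ is zero. Banach's theorem gives $\norm{X(\cdot,\psi,\dots,\psi)}\le\lambda$. Therefore
\[
\norm{(X'+X[\phi])^\perp}\ge|\Xi\cdot(X'+X[\phi])|=\lambda\,|f_L-\zeta+\eta^T\phi| ,
\]
for a fixed $\zeta\in\C$ and a fixed vector $\eta$ with $\norm\eta\le O(1/j)+(3/4)^{j-1}\le0.01$. An open disc of radius $1/2$ contains at most one integer, so $\P(|f_L-\zeta|<\frac12)\le\frac38+\frac1{31}$. Also $\P(|\eta^T\phi|\ge\frac14)\le0.0016$. These probabilities sum to less than $3/7$, so $b_j=\delta/4$ works in both cases.
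\end{proof}

\subsection{Every State Excites Many Sensors}
For $X=(X_0,\dots,X_r)$ with $X_j\in\W_j$, and independent copies $\phi_1,\dots,\phi_r$ of $\phi$, define
\[
F_X=\sum_{S\subseteq\{1,\dots,r\}}X_{|S|}\big((\phi_i)_{i\in S}\big).
\]
The terms are orthogonal, so $\E F_X^2\le2^r\norm X^2$. The state space is $\mathcal X_r=\{X:X_0=X_1=0\}$.

Put $f_i=\langle\phi_i,\psi\rangle$ and $\beta=\P(f_i\ne1)=\P(f_i\ne-1)$. Proposition~\ref{p:sens} gives $\frac12\le\beta\le\frac{16}{31}<\frac47$.

\begin{proposition}\label{p:anti}
For each sufficiently large $r$ there is $c(r)>0$ such that every $X\in\mathcal X_r$ satisfies
\[
\P\big(|F_X|\ge c(r)\norm X\big)\ge\tfrac r4\beta^r .
\]
\end{proposition}
\begin{proof}
Let $\norm X=1$, and split $X=X^\parallel+X^\perp$ in each order. Below, $c_1,c_2,c_3$ are positive and depend only on their argument.

\emph{Step 1: the part $X^\perp$.} Take any $X'=(X'_0,\dots,X'_j)$ with $X'_i\in\W_i$. Fixing $\phi_j$ turns $F_{X'}$ into a function of the same form in $j-1$ variables, with top coefficient $X'_{j-1}+X'_j[\phi_j]$. Apply part 2) of Proposition~\ref{p:slice} until the order reaches $j_0$, and part 1) afterwards. This gives
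\begin{equation}\label{e:top}
\P\big(|F_{X'}|\ge c_1(j)\norm{(X'_j)^\perp}\big)\ge200^{-j_0}(4/7)^j .
\end{equation}
Now put $\omega=2^{(r+3)/2}$, choose $j$ to maximize $\omega^j\norm{X_j^\perp}$, and fix $\phi_{j+1},\dots,\phi_r$. The resulting top coefficient is $X_j$ plus contractions of higher tensors. The $\perp$-part of these contractions has mean square at most $2^r\omega^{-2}\norm{X_j^\perp}^2=\frac18\norm{X_j^\perp}^2$. So with probability at least $1/2$, the $\perp$-part of the top coefficient has norm at least $\frac12\norm{X_j^\perp}$. Since $\norm{X_j^\perp}\ge\omega^{-r}r^{-1/2}\norm{X^\perp}$, \eqref{e:top} gives
\begin{equation}\label{e:far}
\P\big(|F_X|\ge c_2(r)\norm{X^\perp}\big)\ge\tfrac12200^{-j_0}(4/7)^r\ge\tfrac r4\beta^r
\end{equation}
for large $r$.

\emph{Step 2: the support of $F_{X^\parallel}$.} This function is a symmetric multi-affine polynomial in $f_1,\dots,f_r$. Any such polynomial can be written as
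\[
P=\sum_{k=0}^ra_k\sum_{|S|=k}\ \prod_{i\in S}(1-f_i)\prod_{i\notin S}(1+f_i).
\]
Call $P$ \emph{pure} if $a_1=\dots=a_{r-1}=0$. The most likely values of $f_i$ are $\pm1$, so by induction every nonzero $P$ satisfies $\P(P\ne0)\ge\beta^r$. Let $\nu_r\ge1$ be the infimum of $\beta^{-r}\P(P\ne0)$ over impure $P$.

Let $r\ge3$ and let $P$ be impure. Setting $f_r=f$ gives the coefficients $(1+f)a_k+(1-f)a_{k+1}$. At most one value $f$ makes the result pure, since two such values would force $a_1=\dots=a_{r-1}=0$. If that value is $\pm1$, the result is still nonzero. Any other value has probability at most $1/31$. Hence
\[
\nu_r\ge\min\Big\{\nu_{r-1}+\frac{1-\beta}\beta,\ \frac{30}{31\beta}\nu_{r-1}\Big\}\ge\nu_{r-1}+\frac12 ,
\]
and so $\nu_r\ge r/2$.

Let $\mathcal P$ be the space of these polynomials with no constant or linear term. It contains $F_{X^\parallel}$, and its only pure element is zero. Thus $\P(P\ne0)\ge\frac r2\beta^r$ for all nonzero $P\in\mathcal P$.

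\emph{Step 3: a uniform bound.} Norm $\mathcal P$ by the coefficients of the elementary symmetric polynomials. Since $\E f_i^2=1$, some finite set $\Omega\subset\mathbb Z^r$, depending only on $r$, contains $(f_1,\dots,f_r)$ except with probability $2^{-r}\le\beta^r$. Call a subset of $\Omega$ \emph{determining} if no nonzero element of $\mathcal P$ vanishes on it. There are finitely many subsets. So for some $c_3(r)>0$, each unit $P\in\mathcal P$ reaches absolute value $c_3(r)$ on each determining set.

The set $\{f\in\Omega:|P(f)|<c_3(r)\}$ is then not determining. By Step 2 its probability is at most $1-\frac r2\beta^r$. Therefore
\[
\P\big(|F_{X^\parallel}|\ge c_3(r)\norm{X^\parallel}\big)\ge(\tfrac r2-1)\beta^r .
\]
Put $\delta'=\min\{\frac12,2^{-r-2}c_3(r)\}$. If $\norm{X^\perp}>\delta'$, use \eqref{e:far}. Otherwise $\norm{X^\parallel}\ge\frac12$, and Chebyshev's inequality gives $\P(|F_{X^\perp}|\ge c_3(r)/4)\le2^{-r}$. Then $|F_X|\ge c_3(r)/4$ with probability at least $(\frac r2-2)\beta^r\ge\frac r4\beta^r$.
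\end{proof}

\subsection{The Reduction}
\begin{proof}[Proof of Theorem~\ref{th:hard}]
Fix $r$ as in Proposition~\ref{p:anti}, with $r/4\ge3\kappa+2$. Draw $p$ independent tuples $(\phi_1,\dots,\phi_r)$, one per sensor. In state $X\in\mathcal X_r$, a sensor reads the value of $F_X$ at its tuple. Let every sensor report $-1$.

The true state $X^*$ has $X^*_j=\psi^{\otimes j}$ for even $j\ge2$, and all other components zero. Since
\[
1+F_{X^*}=\tfrac12\Big(\prod_i(1+f_i)+\prod_i(1-f_i)\Big),
\]
a report is false with probability at most $2\beta^r$. For a suitable $p=|Z|^{O(r)}$, the following hold together with probability at least $0.9$:
\begin{enumerate}
\item at most $s=\lfloor3\beta^rp\rfloor$ reports are false;
\item for every $X\in\mathcal X_r$, at least $(\frac r4-1)\beta^rp$ sensors have $|F_X|\ge c(r)\norm X$;
\item for every $X\in\mathcal X_r$, the sum of $F_X^2$ over the sensors is at most $2^{r+1}p\norm X^2$.
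\end{enumerate}
To see this, write $F_X$ as the inner product of $X$ with a random vector of dimension and norm $|Z|^{O(r)}$. Item 1) is Chebyshev's inequality, and so is item 3), applied to the empirical second moment matrix in Frobenius norm. The events in item 2) are unions of two halfspaces, so their VC dimension is $|Z|^{O(r)}$. Item 2) then follows from Proposition~\ref{p:anti} and the Vapnik--Chervonenkis uniform convergence theorem \cite{VC}.

After any $\kappa s$ sensors are removed, at least $\beta^rp$ of those in item 2) remain. Hence
\[
\mu_{\kappa s}\ge c(r)^2\beta^r2^{-r-1}\ge c(r)^22^{-2r-1}.
\]
The space $\mathcal X_r$ is defined by rational linear equations that do not involve $L^*$. So we can compute a basis, and with it the output matrix $C$, in time $|Z|^{O(r)}$. Orthogonalize the columns of $C$ and scale them by powers of two, so that $\frac14I\preceq C^TC\preceq I$. By Proposition~\ref{p:compare}, both hypotheses of the theorem hold with $c_\kappa=c(r)^22^{-2r-5}$.

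By items 2) and 3), a solution of Problem~\ref{pr} with $b=O(\log|Z|)$ determines $X^*_2=|U|^{-1}1_{L^*\times L^*}$ by rounding. This gives $L^*$, and hence the satisfying assignment.

Now run the supposed algorithm, with its time bound enforced, for each $s\le p$, and check every assignment it yields. Repeat the whole construction $O(N)$ times. This never accepts an unsatisfiable formula, and it accepts a satisfiable one with probability at least $2/3$. The instances have length $2^{O(N^{3/4})}$, so the total time is $2^{o(N)}$. This contradicts the randomized ETH.
\end{proof}

\section{Conclusions}\label{sec:end}

Secure state reconstruction takes polynomial time at every fixed margin above $\mu_*\approx0.104$. Under the randomized ETH, it does not at some positive margin. Efficient reconstruction therefore needs less than the $\ell_1$ eigenvalue condition, but more than sparse observability.

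We have not determined the exact threshold, since the constant $c_2$ in Theorem~\ref{th:hard} is very small. We conjecture that the threshold is $\mu_*$. Our only evidence is heuristic: the extremal case of \eqref{e:Phi} corresponds to a two-valued vector planted in a Gaussian subspace, which appears hard to find. It is also open whether the problem is NP-hard at constant margin, and whether a practical algorithm can reach $\mu_*$.

\end{document}
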